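\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, xcolor, a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
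\newcommand{\Fan}{\mathcal{F}}
\newcommand{\TC}{\mathbb{TC}}
\newcommand{\tube}{\mathsf{t}}
\newcommand{\tubeS}{\mathsf{s}}
\newcommand{\tubing}{\mathsf{T}}
\newcommand{\cdeg}[2]{(#1 \,\|\, #2)}
\newcommand{\fmax}{\operatorname{max}_{\Fan}}
\newcommand{\fmin}{\operatorname{min}_{\Fan}}
\newcommand{\topv}{\operatorname{top}}
\newcommand{\eps}{\varepsilon}

\title{Polytopality of compatibility fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the primal and dual compatibility fans of any graph, with respect to any maximal tubing, are normal fans of polytopes with explicit inequality descriptions.
This proves a conjecture of T.~Manneville and V.~Pilaud.
We also show that the analogous statement fails for cluster algebras of finite type: for every~$n \ge 16$, some initial cluster of type~$D_n$ has a $\b{d}$-vector fan which is not polytopal.
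\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

To construct a simple polytope with prescribed combinatorics, one first chooses the normal vectors of its facets, which must support a complete simplicial fan, and then the heights of these facets.
The admissible heights form the \defn{type cone} of the fan~\cite{McMullen}, which is cut out by one \defn{wall-crossing inequality} for each pair of adjacent maximal cones~\cite{GKZ, CFZ}.
The fan is \defn{polytopal} when its type cone is non-empty.

Cluster algebras of finite type offer two natural choices of normal vectors for the associahedra and their generalizations, each depending on an initial cluster.
The $\b{g}$-vector fans are polytopal for all initial clusters~\cite{HPS}, and their type cones are known~\cite{PPPP}.
The \defn{$\b{d}$-vector fans}, or \defn{compatibility fans}, are older but less understood.
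Their rays record the compatibility degrees with the elements of the initial cluster~\cite{FZ, CP}.
They were shown to be polytopal for bipartite initial clusters by F.~Chapoton, S.~Fomin and A.~Zelevinsky~\cite{CFZ}, for acyclic initial clusters by S.~Stella~\cite{Stella}, for all initial clusters of type~$A$ by C.~Ceballos, F.~Santos and G.~Ziegler~\cite{CSZ}, and for all initial clusters of types~$B$ and~$C$ by T.~Manneville and V.~Pilaud~\cite{MP}.

The same two choices exist for the \defn{graph associahedra} of M.~Carr and S.~Devadoss~\cite{CD}, whose facets correspond to the \defn{tubes} of a graph~$G$ and whose vertices correspond to its maximal \defn{tubings}.
The role of the $\b{g}$-vector fan is played by the \defn{nested fan}, which underlies the constructions of~\cite{CD, Postnikov, FS, Zelevinsky}.
A.~Padrol, V.~Pilaud and G.~Poullot determined all polytopes with this normal fan by finding the facets of its type cone~\cite{PPP}.
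Further realizations thus require other fans.
For this purpose, T.~Manneville and V.~Pilaud~\cite{MP} defined a compatibility degree between tubes.
This degree is not symmetric, so each maximal tubing yields both a \defn{primal} and a \defn{dual compatibility fan}.
They proved that these are complete simplicial fans, classified them up to linear isomorphism, and conjectured that all of them are polytopal.
The conjecture was established in~\cite{CSZ, MP} for paths and cycles, for one initial tubing of the star, and for very small graphs.
We prove it in general.

\begin{theorem*}[\cref{thm:primal,thm:dual}]
For any graph~$G$ and any maximal tubing~$\tubing^\circ$ on~$G$, the primal and the dual compatibility fans of~$G$ with respect to~$\tubing^\circ$ are normal fans of polytopes.
\end{theorem*}

The heights are explicit polynomials in a small parameter~$\eps$.
For the dual fan, they read
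\[
\b{h}(\tube) = \sum_{v \in \partial\tube} \eps^{i(v)} - \eps^{i(\tube)},
\]
where~$\partial\tube$ is the set of neighbors of~$\tube$ in the smallest initial tube containing it, and~$i$ is a suitable numbering of the vertices and tubes of~$G$ (see \cref{subsec:dual}).

The obstacle to a direct approach is that, unlike in the nested fan, the linear dependence across a wall of a compatibility fan does not reduce to a short formula in the two exchanged tubes.
We never compute these dependences.
Instead, we invert the piecewise linear map from the nested fan to the compatibility fan by taking a sequence of maxima, in such a way that each intermediate result is linear on the cones of the nested fan.
A general criterion (\cref{prop:decoding}) turns such a \defn{decoding sequence} into a height vector.
It also gives a short new proof that the compatibility vectors support a fan.

These results suggest that the $\b{d}$-vector fans of finite type cluster algebras should be polytopal for all initial clusters as well.
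To our knowledge, this question was open.
The answer is negative in the only remaining infinite family.

\begin{theorem*}[\cref{thm:typeD}]
For any~$n \ge 16$, there is an initial cluster of type~$D_n$ whose $\b{d}$-vector fan is not the normal fan of any polytope.
\end{theorem*}

In contrast to the $\b{g}$-vector construction, the original construction of generalized associahedra in~\cite{CFZ} therefore cannot be extended to all initial clusters.
Non-polytopal $\b{d}$-vector fans had been observed outside of cluster algebras, for accordion complexes~\cite{MPaccordion}.
We do not claim that~$16$ is the smallest possible rank, and we do not decide the cyclic initial clusters of exceptional type.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Geometric preliminaries}
\label{sec:preliminaries}

We fix our notation for type cones, and then prove the polytopality criterion used in \cref{sec:graphs}.

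\subsection{Fans and type cones}

Let~$\Fan$ be a complete simplicial fan in a real vector space~$X$ of dimension~$n$.
We index its rays by a finite set~$S$, and fix a generator~$\b{g}(s)$ of the ray~$s \in S$.
A \defn{face} is a subset of~$S$ indexing the rays of a cone of~$\Fan$, and we say that~$\Fan$ \defn{realizes} the simplicial complex formed by its faces.

Two distinct maximal faces~$F, F'$ are \defn{adjacent} if~$F \ssm \{s\} = F' \ssm \{s'\}$ for some~$s \in F$ and~$s' \in F'$.
In this situation there is a linear dependence
\[
\sum_{r \in F \cup F'} \alpha_r \, \b{g}(r) = \b{0}
\qquad\text{with } \alpha_s > 0 \text{ and } \alpha_{s'} > 0,
\]
unique up to a positive factor.
The \defn{wall-crossing form} of~$F$ and~$F'$ is the linear form on~$\R^S$ given by~$\b{h} \mapsto \sum_{r \in F \cup F'} \alpha_r \, \b{h}(r)$.
The \defn{type cone}~$\TC(\Fan)$ is the convex cone of all~$\b{h} \in \R^S$ on which every wall-crossing form is positive.

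\begin{proposition}[\cite{GKZ, CFZ}]
\label{prop:wallCrossing}
The polytopes with normal fan~$\Fan$ are precisely the polytopes
\[
P_{\b{h}} := \set{\b{p} \in X^*}{\dotprod{\b{p}}{\b{g}(s)} \le \b{h}(s) \text{ for all } s \in S}
\qquad\text{for } \b{h} \in \TC(\Fan).
\]
\end{proposition}

In particular, if~$\b{h} \in \TC(\Fan)$ and~$F$ is a face, then there is a point of~$P_{\b{h}}$ at which the inequalities indexed by~$F$ are tight and all other inequalities are strict.

\subsection{Decoding sequences}

Each~$\b{x} \in X$ can be written uniquely as~$\b{x} = \sum_{s \in S} c_s \, \b{g}(s)$ with non-negative coefficients supported on a face.
Hence each~$\phi \in \R^S$ extends to a continuous function $\hat\phi(\b{x}) := \sum_{s \in S} c_s \, \phi(s)$ on~$X$, which is linear on each cone of~$\Fan$.

\begin{definition}
\label{def:max}
For~$\phi, \ell_1, \dots, \ell_q \in \R^S$, we write~$\phi = \fmax(\ell_1, \dots, \ell_q)$ if
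\begin{itemize}
\item all differences~$\phi - \ell_j$ are non-negative on~$S$, and
\item on each face of~$\Fan$, at least one of these differences vanishes identically.
\end{itemize}
We write~$\phi = \fmin(\ell_1, \dots, \ell_q)$ if~$-\phi = \fmax(-\ell_1, \dots, -\ell_q)$.
\end{definition}

These two conditions imply that~$\hat\phi = \max(\hat\ell_1, \dots, \hat\ell_q)$ at every point of~$X$, and not only on the rays.

We now want to replace the vectors~$\b{g}(s)$ by new vectors~$\b{d}(s) = (d_1(s), \dots, d_n(s)) \in \R^n$.
We regard the coordinates~$d_1, \dots, d_n$ as elements of~$\R^S$.

\begin{definition}
A \defn{decoding sequence} for~$\b{d}$ is a sequence~$\phi_1, \dots, \phi_m \in \R^S$ such that, denoting by~$L_k$ the linear span of~$d_1, \dots, d_n, \phi_1, \dots, \phi_k$,
\begin{itemize}
\item for each~$1 \le k \le m$, we have~$\phi_k = \fmax(\ell_1, \dots, \ell_q)$ for some~$\ell_1, \dots, \ell_q \in L_{k-1}$, and
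\item $L_m$ contains the function~$s \mapsto \dotprod{\b{p}}{\b{g}(s)}$ for each~$\b{p} \in X^*$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:decoding}
Let~$\phi_1, \dots, \phi_m$ be a decoding sequence for~$\b{d}$. Then
\begin{enumerate}[(i)]
\item The cones~$\R_{\ge 0} \, \b{d}(F)$, for all faces~$F$ of~$\Fan$, form a complete simplicial fan~$\mathcal{D}$ of~$\R^n$ which realizes the same simplicial complex as~$\Fan$.
\item For any~$\b{h}^\circ \in \TC(\Fan)$ and any small enough~$\eps > 0$, the vector
\[
\b{h} := \eps \phi_1 + \eps^2 \phi_2 + \dots + \eps^m \phi_m + \eps^{m+1} \b{h}^\circ
\]
belongs to~$\TC(\mathcal{D})$.
If~$L_m = \R^S$, the last term can be omitted.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), consider the map~$\Phi := (\hat d_1, \dots, \hat d_n) : X \to \R^n$, and assume that~$\Phi(\b{x}) = \Phi(\b{x}')$.
By induction on~$k$, we have~$\hat\ell(\b{x}) = \hat\ell(\b{x}')$ for all~$\ell \in L_k$.
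For~$k = m$, this gives~$\b{x} = \b{x}'$.
Thus~$\Phi$ is a continuous injection between spaces of the same dimension, and its image is open by invariance of domain.
This image contains the origin and is stable under positive scaling, so~$\Phi$ is a bijection.
As~$\Phi$ is linear on each cone of~$\Fan$, Point~(i) follows.

For~(ii), consider two adjacent maximal faces~$F, F'$ with~$F \ssm \{s\} = F' \ssm \{s'\}$.
Let~$\beta$ be their wall-crossing form in the fan~$\mathcal{D}$, given by a dependence~$\sum_r \alpha_r \, \b{d}(r) = \b{0}$.
Note that~$\beta$ vanishes on~$L_0$.
As there are finitely many walls, it is enough to show that the sequence
\[
\beta(\phi_1), \ \dots, \ \beta(\phi_m), \ \beta(\b{h}^\circ)
\]
has a non-zero term, and that its first non-zero term is positive.

Assume that~$\beta$ vanishes on~$L_{k-1}$ for some~$1 \le k \le m$.
By definition, there is~$\ell \in L_{k-1}$ such that~$\phi_k - \ell$ is non-negative on~$S$ and vanishes on~$F$.
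Therefore
\[
\beta(\phi_k) = \beta(\phi_k - \ell) = \alpha_{s'} \big( \phi_k(s') - \ell(s') \big) \ge 0.
\]
Assume now that~$\beta$ vanishes on~$L_m$, which is impossible when~$L_m = \R^S$.
Then~$\sum_r \alpha_r \, \b{g}(r) = \b{0}$.
Hence~$\beta$ is also the wall-crossing form of~$F$ and~$F'$ in the fan~$\Fan$, and~$\beta(\b{h}^\circ) > 0$.
\end{proof}

\begin{remark}
Adding relatively convex functions with rapidly decreasing weights is the classical way to produce regular refinements of polyhedral subdivisions, see~\cite[Sect.~2.3]{DRS}.
The advantage of \cref{prop:decoding} is that one needs to describe neither the intermediate subdivisions nor the linear dependences in~$\mathcal{D}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compatibility fans of graphs}
\label{sec:graphs}

In this section, we construct decoding sequences for the compatibility vectors of a graph.
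The initial tubing is encoded by a rooted tree.
The primal vectors are decoded from the root to the leaves, and the dual vectors from the leaves to the root.

\subsection{Tubings, nested fan, and compatibility vectors}

We follow~\cite{CD, MP, PPP}.
All fans attached to a disconnected graph are products of the fans attached to its connected components.
We thus fix a connected graph~$G$ whose vertex set~$V$ has~$n+1$ elements.

\subsubsection{Tubings}
A \defn{tube} is a non-empty proper subset~$\tube$ of~$V$ which induces a connected subgraph.
We denote by~$N(\tube)$ the set of vertices of~$V \ssm \tube$ adjacent to a vertex of~$\tube$.
Two tubes are \defn{compatible} if one contains the other or if their union is disconnected.
A \defn{tubing} is a set of pairwise compatible tubes, and the tubings form the \defn{nested complex} of~$G$.
Since the inclusion maximal tubes of a tubing are pairwise disjoint and non-adjacent, we have the following property.

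\begin{lemma}
\label{lem:union}
If some tubes of a tubing have a connected union, then this union is one of them.
\end{lemma}

\subsubsection{Nested fan}
Let~$X := \R^V / \R (1, \dots, 1)$, and let~$\b{g}(\tube) \in X$ be the class of the characteristic vector of a tube~$\tube$.
By~\cite{CD, Postnikov, FS, Zelevinsky}, the cones~$\R_{\ge 0} \, \b{g}(\tubing)$ for all tubings~$\tubing$ form a polytopal complete simplicial fan realizing the nested complex, called the \defn{nested fan}.
In this section, $\Fan$ is the nested fan and~$S$ is the set of tubes.

\subsubsection{Initial tubing}
Fix a maximal tubing~$\tubing^\circ$, whose tubes we call \defn{initial}.
Each set in~$\tubing^\circ \cup \{V\}$ has a unique vertex which lies in no smaller initial tube, and this defines a bijection from~$\tubing^\circ \cup \{V\}$ to~$V$.
We write~$\tube_v$ for the set corresponding to~$v \in V$, and~$o$ for the vertex with~$\tube_o = V$.
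Inclusion of the sets~$\tube_v$ organizes~$V$ into a tree rooted at~$o$, in which~$\tube_v$ consists of~$v$ and its descendants.
The connected components of~$\tube_v \ssm \{v\}$ are the tubes~$\tube_c$ for the children~$c$ of~$v$.

We abbreviate~$N_v := N(\tube_v)$, with~$N_o = \varnothing$.
For any child~$c$ of~$v$, we have
\[
v \in N_c \qquad\text{and}\qquad N_c \ssm \{v\} \subseteq N_v.
\]
In particular, $N_v$ only contains strict ancestors of~$v$.

\subsubsection{Compatibility vectors}
The \defn{compatibility degree}~\cite{MP} of a tube~$\tube$ with a tube~$\tube'$ is
\[
\cdeg{\tube}{\tube'} :=
\begin{cases}
-1 & \text{if } \tube = \tube', \\
0 & \text{if } \tube \subsetneq \tube', \\
|N(\tube) \cap \tube'| & \text{otherwise.}
\end{cases}
\]
The \defn{primal compatibility vector}~$\b{d}(\tube)$ and the \defn{dual compatibility vector}~$\b{d}^*(\tube)$ of a tube~$\tube$ are the vectors of~$\R^{V \ssm \{o\}}$ with coordinates
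\[
d_v(\tube) := \cdeg{\tube_v}{\tube}
\qquad\text{and}\qquad
d^*_v(\tube) := \cdeg{\tube}{\tube_v}.
\]
The \defn{primal} and \defn{dual compatibility fans} are the sets of cones
\[
\mathcal{D}(G, \tubing^\circ) := \set{\R_{\ge 0} \, \b{d}(\tubing)}{\tubing \text{ tubing}}
\qquad\text{and}\qquad
\mathcal{D}^*(G, \tubing^\circ) := \set{\R_{\ge 0} \, \b{d}^*(\tubing)}{\tubing \text{ tubing}}.
\]
The main theorem of~\cite{MP} states that both are complete simplicial fans realizing the nested complex.
We will recover this rather than use it.

\subsection{Primal compatibility fans}

We write~$[A]$ for the number which is~$1$ if the statement~$A$ holds and~$0$ otherwise.
For~$v \in V$ and~$u \in N_v$, define three functions on tubes by
\[
x_v(\tube) := [v \in \tube],
\qquad
y_v(\tube) := [\tube_v \subseteq \tube],
\qquad
z_{v,u}(\tube) := [u \in \tube \text{ and } \tube_v \not\subseteq \tube].
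\]
Note that~$y_o = 0$.

\begin{lemma}
\label{lem:primal}
For any~$v \in V$, the following identities hold.
\begin{enumerate}[(i)]
\item If~$v \ne o$, then
\[
y_v = \fmax \Big( \frac{1}{|U|} \Big( \sum_{u \in U} x_u - d_v \Big) \text{ for } \varnothing \ne U \subseteq N_v \Big).
\]
\item For any~$u \in N_v$, we have~$z_{v,u} = \fmax(0, \, x_u - y_v)$.
\item We have
\[
x_v = \fmax \Big( y_v, \text{ and } y_v + d_c - \sum_{u \in N_c \ssm \{v\}} z_{v,u} \text{ for the children } c \text{ of } v \Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we compute the differences of \cref{def:max}, see that they are non-negative, and show that one of them vanishes on a given tubing~$\tubing$.

\smallskip
(i) Up to the factor~$|U|$, the difference indexed by~$U$ is~$\psi_U := |U| \, y_v - \sum_{u \in U} x_u + d_v$. Its values are
\[
\psi_U(\tube) =
\begin{cases}
|(N_v \cap \tube) \ssm U| & \text{if } \tube_v \not\subseteq \tube, \\
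|U \ssm \tube| & \text{if } \tube_v \subsetneq \tube, \\
|U| - 1 & \text{if } \tube_v = \tube.
\end{cases}
\]
Let~$W$ be the union of the sets~$N_v \cap \tube$ over all~$\tube \in \tubing$ with~$\tube_v \not\subseteq \tube$.
If such a tube~$\tube$ meets~$N_v$, and if~$\tube' \in \tubing$ contains~$\tube_v$, then~$\tube \cup \tube'$ is connected and~$\tube' \not\subseteq \tube$, so that~$\tube \subseteq \tube'$.
Hence~$W$ is contained in each tube of~$\tubing$ containing~$\tube_v$.
If~$W \ne \varnothing$, this shows that~$\tube_v \notin \tubing$ and that~$\psi_W$ vanishes on~$\tubing$.
Assume now that~$W = \varnothing$.
The sets of~$\tubing \cup \{V\}$ strictly containing~$\tube_v$ form a chain.
The smallest one is connected, and thus contains a vertex~$u \in N_v$.
Then~$\psi_{\{u\}}$ vanishes on~$\tubing$.

\smallskip
(ii) The two differences take the values~$[u \in \tube \text{ and } \tube_v \not\subseteq \tube]$ and~$[u \notin \tube \text{ and } \tube_v \subseteq \tube]$.
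Consider a tube of the first kind and a tube of the second kind.
Neither contains the other, and their union is connected since~$u \in N_v$.
Hence they cannot both belong to~$\tubing$.

\smallskip
(iii) The first difference~$\psi := x_v - y_v$ takes the values~$[v \in \tube \text{ and } \tube_v \not\subseteq \tube]$.
For a child~$c$ of~$v$, consider the difference
\[
\psi_c := x_v - y_v + \sum_{u \in N_c \ssm \{v\}} z_{v,u} - d_c.
\]
If~$\tube_v \subseteq \tube$, then~$\psi_c(\tube) = 0$.
Otherwise, $\psi_c(\tube) = |N_c \cap \tube| - \cdeg{\tube_c}{\tube}$ because~$v \in N_c$.
This is non-negative, and vanishes when~$\tube_c \not\subseteq \tube$.

Assume that none of these differences vanishes on~$\tubing$.
Then~$\tubing$ has a tube containing~$v$, and for each child~$c$ a tube containing~$\tube_c$, such that none of these tubes contains~$\tube_v$.
These tubes cover the connected set~$\tube_v$ and all of them meet it, so their union is connected.
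By \cref{lem:union}, one of them contains~$\tube_v$, a contradiction.
\end{proof}

Order the vertices of~$G$ so that each vertex comes before its children.
For each vertex~$v$ in turn, list first~$y_v$, then the functions~$z_{v,u}$ for~$u \in N_v$, and finally~$x_v$.
Let~$\phi_1, \dots, \phi_m$ be the resulting list.

\begin{theorem}
\label{thm:primal}
For any~$\b{h}^\circ$ in the type cone of the nested fan and any small enough~$\eps > 0$, the primal compatibility fan~$\mathcal{D}(G, \tubing^\circ)$ is the normal fan of the polytope
\[
\Big\{ \b{p} \in \R^{V \ssm \{o\}} \;\Big|\; \dotprod{\b{p}}{\b{d}(\tube)} \le \sum_{k=1}^m \eps^k \phi_k(\tube) + \eps^{m+1} \b{h}^\circ(\tube) \text{ for all tubes } \tube \Big\}.
\]
\end{theorem}

\begin{proof}
Recall that~$y_o = 0$ and that~$N_v$ only contains strict ancestors of~$v$.
Hence \cref{lem:primal} expresses each~$\phi_k$ as a maximum of linear combinations of the coordinates of~$\b{d}$ and of~$\phi_1, \dots, \phi_{k-1}$.
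Moreover, for~$\b{p} \in X^*$, the function~$\tube \mapsto \dotprod{\b{p}}{\b{g}(\tube)}$ is a linear combination of the functions~$x_v$.
Thus~$\phi_1, \dots, \phi_m$ is a decoding sequence for~$\b{d}$, and we conclude by \cref{prop:decoding,prop:wallCrossing}.
\end{proof}

All possible choices for~$\b{h}^\circ$ are described in~\cite{PPP}.

\subsection{Dual compatibility fans}
\label{subsec:dual}

The \defn{top} of a tube~$\tube$ is the vertex~$r = \topv(\tube)$ such that~$\tube_r$ is the smallest set of~$\tubing^\circ \cup \{V\}$ containing~$\tube$.
It belongs to~$\tube$, as otherwise~$\tube$ would lie in a connected component of~$\tube_r \ssm \{r\}$.
We define
\[
\partial\tube := N(\tube) \cap \tube_r
\qquad\text{and}\qquad
\mu(\tube) := \max(|\partial\tube|, 1).
\]
The set~$\partial\tube$ consists of strict descendants of~$r$, and it is empty exactly when~$\tube$ is initial.
We denote by~$\lambda_{\tube} \in \R^S$ the function which is~$1$ on~$\tube$ and~$0$ on all other tubes.
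For~$v \in V$, we set
\[
a_v := \sum_{\tube \,:\, v \in \partial\tube} \lambda_{\tube}
\qquad\text{and}\qquad
b_v := \sum_{\tube \,:\, \topv(\tube) = v} \mu(\tube) \, \lambda_{\tube}.
\]
We first rewrite the dual compatibility vectors in more convenient coordinates.

\begin{lemma}
\label{lem:dualCoordinates}
Set~$d^*_o := 0$ and~$w_v := d^*_v - \sum_c d^*_c$ for~$v \in V$, where~$c$ ranges over the children of~$v$. Then
\[
a_v - b_v = w_v - \sum_{c} \lambda_{\tube_c}.
\]
\end{lemma}

\begin{proof}
We evaluate both sides at a tube~$\tube$ with top~$r$.

Assume first that~$\tube$ is not initial.
If~$v \in \tube_r \ssm \{r\}$, then~$\tube \not\subseteq \tube_v$ and~$d^*_v(\tube) = |\partial\tube \cap \tube_v|$.
For any other~$v$ we have~$d^*_v(\tube) = 0$, since~$\tube_v$ either strictly contains~$\tube$, or is disjoint from and not adjacent to~$\tube_r$.
Hence~$w_r(\tube) = -|\partial\tube|$, and~$w_v(\tube) = [v \in \partial\tube]$ for~$v \ne r$, as required.

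Assume now that~$\tube = \tube_r$.
Then~$d^*_v(\tube) = -[v = r]$.
Hence~$w_v(\tube)$ is~$-1$ if~$v = r$, is~$1$ if~$v$ is the parent of~$r$, and is~$0$ otherwise.
Both sides of the identity are thus equal to~$-[v = r]$.
\end{proof}

We now order the vertices of~$G$ so that each vertex comes \emph{after} its children.
We then sort the tubes according to their tops in this order, and the tubes with the same top by increasing cardinality, breaking ties arbitrarily.
Let~$\prec$ denote the resulting total order on tubes.

\begin{lemma}
\label{lem:dual}
The following identities hold.
\begin{enumerate}[(i)]
\item For any~$v \in V$, we have~$a_v = \fmax(0, \, a_v - b_v)$.
\item For any tube~$\tube$ with top~$r$, we have
\[
\lambda_{\tube} = \fmin \Bigg( \frac{1}{\mu(\tube)} \Big( b_r - \sum_{\substack{\tubeS \prec \tube \\ \topv(\tubeS) = r}} \mu(\tubeS) \, \lambda_{\tubeS} \Big), \text{ and } a_v - \sum_{\substack{\tubeS \prec \tube \\ v \in \partial\tubeS}} \lambda_{\tubeS} \text{ for } v \in \partial\tube \Bigg).
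\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two differences are~$a_v$ and~$b_v$, which are non-negative.
Consider tubes~$\tube$ and~$\tube'$ with~$v \in \partial\tube$ and~$\topv(\tube') = v$.
Since~$v \in \tube' \cap N(\tube)$, their union is connected and~$\tube' \not\subseteq \tube$.
Since the top of~$\tube$ is a strict ancestor of~$v$, we also have~$\tube \not\subseteq \tube'$.
Hence~$\tube$ and~$\tube'$ are incompatible, so that one of~$a_v$ and~$b_v$ vanishes on any given tubing.

\smallskip
(ii) Subtracting~$\lambda_{\tube}$ from the arguments of the minimum, we get the non-negative functions
\[
\psi := \frac{1}{\mu(\tube)} \sum_{\substack{\tubeS \succ \tube \\ \topv(\tubeS) = r}} \mu(\tubeS) \, \lambda_{\tubeS}
\qquad\text{and}\qquad
\psi_v := \sum_{\substack{\tubeS \succ \tube \\ v \in \partial\tubeS}} \lambda_{\tubeS}
\quad\text{for } v \in \partial\tube.
\]
Consider a tubing~$\tubing$ on which~$\psi$ does not vanish.
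Let~$\tubeS$ be the first tube of~$\tubing$ with top~$r$ such that~$\tubeS \succ \tube$.
As~$|\tubeS| \ge |\tube|$ and~$\tubeS \ne \tube$, we have~$\tubeS \not\subseteq \tube$.
Since~$\tubeS$ is connected and shares the vertex~$r$ with~$\tube$, it contains a vertex~$v \in N(\tube)$.
This vertex belongs to~$\partial\tube$ because~$\tubeS \subseteq \tube_r$.

We claim that~$\psi_v$ vanishes on~$\tubing$.
Let~$\tubeS' \in \tubing$ with~$v \in \partial\tubeS'$.
Since~$v \in \tubeS \cap N(\tubeS')$, the union~$\tubeS \cup \tubeS'$ is connected and~$\tubeS \not\subseteq \tubeS'$, so that~$\tubeS' \subsetneq \tubeS$.
If the top of~$\tubeS'$ is a strict descendant of~$r$, then~$\tubeS' \prec \tube$.
Otherwise, the top of~$\tubeS'$ is~$r$ and~$\tubeS' \prec \tubeS$, so that~$\tubeS' \preceq \tube$ by the choice of~$\tubeS$.
In both cases, $\tubeS'$ does not contribute to~$\psi_v$.
\end{proof}

Form a single list of all vertices and tubes as follows: write the vertices in the chosen order, and insert right after each vertex~$v$ the tubes with top~$v$, sorted by~$\prec$.
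Denote by~$i(v)$ and~$i(\tube)$ the positions of the vertex~$v$ and of the tube~$\tube$ in this list.

\begin{theorem}
\label{thm:dual}
For any small enough~$\eps > 0$, the dual compatibility fan~$\mathcal{D}^*(G, \tubing^\circ)$ is the normal fan of the polytope
\[
\Big\{ \b{p} \in \R^{V \ssm \{o\}} \;\Big|\; \dotprod{\b{p}}{\b{d}^*(\tube)} \le \sum_{v \in \partial\tube} \eps^{i(v)} - \eps^{i(\tube)} \text{ for all tubes } \tube \Big\}.
\]
\end{theorem}

\begin{proof}
Set~$\phi_{i(v)} := a_v$ and~$\phi_{i(\tube)} := -\lambda_{\tube}$.
We check that this is a decoding sequence for~$\b{d}^*$.

For a vertex~$v$, the tubes~$\tube_c$ for the children~$c$ of~$v$ appear before~$v$ in the list.
Hence~$a_v - b_v \in L_{i(v)-1}$ by \cref{lem:dualCoordinates}.
By \cref{lem:dual}\,(i), the function~$a_v$ is thus a maximum of elements of~$L_{i(v)-1}$.
We also obtain that~$b_v \in L_{i(v)}$.

For a tube~$\tube$, the top of~$\tube$, the vertices of~$\partial\tube$, and the tubes~$\tubeS \prec \tube$ all appear before~$\tube$ in the list.
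By \cref{lem:dual}\,(ii), the function~$-\lambda_{\tube}$ is thus a maximum of elements of~$L_{i(\tube)-1}$.

Finally, the functions~$\lambda_{\tube}$ span~$\R^S$.
We conclude by \cref{prop:decoding,prop:wallCrossing}.
\end{proof}

\begin{example}
Consider the complete graph on~$\{1, \dots, n+1\}$ with the initial tubes~$\tube_v = \{1, \dots, v\}$.
In the coordinates~$w_v$ of \cref{lem:dualCoordinates}, \cref{thm:dual} provides a combinatorial permutahedron whose facet normals are the vectors~$\b{e}_{r+1} - \b{e}_r$ for~$1 \le r \le n$, and~$\sum_{v \in U} (\b{e}_v - \b{e}_r)$ for~$2 \le r \le n+1$ and~$\varnothing \ne U \subseteq \{1, \dots, r-1\}$.
For~$n = 2$, we obtain the hexagon given by
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\tube & 1 & 12 & 2 & 23 & 3 & 13 \\
\hline
\b{d}^*(\tube) & (-1,0) & (0,-1) & (1,0) & (1,1) & (1,2) & (0,1) \\
\b{h}(\tube) & -\eps^2 & -\eps^5 & \eps - \eps^4 & \eps - \eps^9 & \eps + \eps^3 - \eps^7 & \eps^3 - \eps^8
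\end{array}
\]
\end{example}

\begin{remark}
As explained in~\cite{MP}, the compatibility fans of paths are the $\b{d}$-vector fans of type~$A$, and the primal and dual compatibility fans of cycles are the $\b{d}$-vector fans of types~$B$ and~$C$.
For these graphs, \cref{thm:primal,thm:dual} give new proofs of the polytopality results of~\cite{CSZ, MP}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compatibility fans of type~$D$}
\label{sec:typeD}

We now turn to cluster complexes of type~$D$, and exhibit initial clusters whose $\b{d}$-vector fans have empty type cones.

\subsection{Tagged arcs and $\b{d}$-vector fans}

We use the model of~\cite{FST, Schiffler}.
Consider a polygon with one interior puncture, whose vertices are labeled counterclockwise by~$\Z/n\Z$.
We write~$(a,b)$ for the set of vertices met strictly between~$a$ and~$b$ when going counterclockwise from~$a$ to~$b$.
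The \defn{tagged arcs} are
\begin{itemize}
\item the \defn{chords}~$[a,b]$ for~$b \notin \{a, a+1\}$, where~$[a,b]$ joins~$a$ to~$b$ and separates~$(a,b)$ from the puncture, and
\item two \defn{radii} joining each vertex to the puncture, one \defn{plain} and one \defn{notched}.
\end{itemize}
The \defn{compatibility degree} of a tagged arc with itself is~$-1$.
For two distinct tagged arcs of which at least one is a chord, it is their minimal number of crossings.
In particular, the chord~$[a,b]$ crosses the radii at~$c$ exactly when~$c \in (a,b)$.
For two distinct radii, the degree is~$1$ if both their endpoints and their tags differ, and~$0$ otherwise.
Two tagged arcs are \defn{compatible} if their degree is not positive.
The sets of pairwise compatible tagged arcs form the \defn{cluster complex} of type~$D_n$, and its maximal faces are the \defn{clusters}.

Given an initial cluster~$T^\circ$, the \defn{$\b{d}$-vector}~$\b{d}(\gamma) \in \R^{T^\circ}$ of a tagged arc~$\gamma$ lists its compatibility degrees with the arcs of~$T^\circ$.
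It is the denominator vector of the corresponding cluster variable~\cite{FST, CP}.
We denote by~$\mathcal{D}(T^\circ)$ the set of cones~$\R_{\ge 0} \, \b{d}(F)$ for all faces~$F$ of the cluster complex.

\begin{remark}
C.~Fu and S.~Geng proved that, in finite type and for any initial cluster, distinct cluster monomials have distinct denominator vectors~\cite{FG}.
Consider any complete simplicial fan realizing the cluster complex, for instance that of~\cite{FZ}, and the piecewise linear map sending its rays to the $\b{d}$-vectors.
This map is injective on non-negative rational combinations of compatible rays.
As the $\b{d}$-vectors are integral, it is therefore injective.
Arguing as in \cref{prop:decoding}\,(i), we obtain that~$\mathcal{D}(T^\circ)$ is always a complete simplicial fan realizing the cluster complex.
The obstruction below is thus really an obstruction to polytopality.
\end{remark}

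\subsection{Inequalities on the type cones of wheels}

Assume that~$n = 2k$ with~$k \ge 3$.
The \defn{wheel}~$W_k$ is the cluster formed by the plain radii at the even vertices and the chords~$[a-1, a+1]$ for the odd vertices~$a$.
We index the coordinates of~$\R^{W_k}$ by the vertices: $\b{e}_a$ corresponds to the plain radius at~$a$ if~$a$ is even, and to the chord~$[a-1, a+1]$ if~$a$ is odd.
Let~$\b{s}$ be the sum of the vectors~$\b{e}_c$ over all even~$c$, and let~$\rho_a$ denote the notched radius at~$a$.
For an even vertex~$c$ and distinct odd vertices~$a,b$, the definitions give
\begin{equation}
\label{eq:dvectors}
\b{d}(\rho_c) = \b{s} - \b{e}_c,
\qquad
\b{d}(\rho_a) = \b{s} + \b{e}_a,
\qquad
\b{d}([a,b]) = \b{e}_a + \b{e}_b + \sum_{c' \in (a,b) \text{ even}} \b{e}_{c'}.
\end{equation}

\begin{proposition}
\label{prop:wheel}
If~$\mathcal{D}(W_k)$ is polytopal, then there are real numbers~$u_1, \dots, u_{k-1}$ such that
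\begin{enumerate}[(i)]
\item $u_{\ell_1} + \dots + u_{\ell_q} < 2q \, u_1$ for any positive integers with~$\ell_1 + \dots + \ell_q = k-1$,
\item $u_L > \dfrac{k-L+1}{k-L+3} \, (u_\ell + u_{\ell'})$ for any positive integers with~$L = \ell + \ell' \le k-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The type cone of~$\mathcal{D}(W_k)$ is convex and is preserved by the rotation~$a \mapsto a+2$ of the polygon.
By averaging, it contains a height vector~$\b{h}$ invariant under this rotation.
Translating~$P_{\b{h}}$ along~$\b{s}$ preserves this invariance.
As~$\dotprod{\b{s}}{\b{d}(\rho_c)} = k-1 \ne 0$ for even~$c$, we can thus assume that~$\b{h}(\rho_c) = 0$ for all even~$c$.
For~$1 \le \ell \le k-1$, we define
\[
u_\ell := \b{h}([a, a+2\ell]) - \b{h}(\rho_a) - \b{h}(\rho_{a+2\ell}),
\]
which does not depend on the odd vertex~$a$.

Consider a point~$\b{p} \in P_{\b{h}}$, and let~$H := \dotprod{\b{p}}{\b{s}}$ be the sum of its even coordinates.
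By~\eqref{eq:dvectors}, the inequality of~$P_{\b{h}}$ indexed by~$\rho_c$ for an even vertex~$c$ reads
\begin{equation}
\label{eq:radius}
p_c \ge H.
\end{equation}
Let~$a$ be odd and~$b = a + 2\ell$, and assume that the inequalities indexed by~$\rho_a$ and~$\rho_b$ are tight at~$\b{p}$.
Then~$p_a = \b{h}(\rho_a) - H$ and~$p_b = \b{h}(\rho_b) - H$, so that the inequality indexed by~$[a,b]$ reads
\begin{equation}
\label{eq:chord}
\sum_{c \in (a,b) \text{ even}} p_c \le u_\ell + 2H.
\end{equation}

For~(i), set~$\ell_0 := 1$, and choose~$q+1$ odd vertices which cut the boundary of the polygon into paths of lengths~$2\ell_0, \dots, 2\ell_q$.
The notched radii at these vertices and the $q+1$ chords joining consecutive ones form a face.
Choose~$\b{p} \in P_{\b{h}}$ whose tight inequalities are precisely those of this face.
Summing the $q+1$ equalities~\eqref{eq:chord}, we get
\[
H = \sum_{j=0}^q u_{\ell_j} + 2(q+1) H,
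\qquad\text{that is}\qquad
u_1 + \sum_{j=1}^q u_{\ell_j} = -(2q+1) H.
\]
Let~$c$ be the even vertex of the path of length~$2\ell_0 = 2$.
Then~$p_c = u_1 + 2H$, and~\eqref{eq:radius} is strict for~$c$.
Hence~$-H < u_1$, which proves~(i).

For~(ii), choose an odd vertex~$a$, and let~$b := a + 2\ell$ and~$b' := a + 2L$.
The chords~$[a,b]$ and~$[b,b']$, together with the notched radii at~$a$, $b$, $b'$ and at the~$k-L$ even vertices outside~$(a,b')$, form a face.
Choose again~$\b{p} \in P_{\b{h}}$ whose tight inequalities are precisely those of this face.
The equalities~\eqref{eq:radius} and~\eqref{eq:chord} give
\[
H = (k-L) H + u_\ell + u_{\ell'} + 4H,
\qquad\text{that is}\qquad
H = - \frac{u_\ell + u_{\ell'}}{k-L+3}.
\]
Since~\eqref{eq:chord} is strict for the chord~$[a,b']$, we have~$u_\ell + u_{\ell'} + 4H < u_L + 2H$, which proves~(ii).
\end{proof}

\subsection{Empty type cones}

Roughly speaking, \cref{prop:wheel}\,(ii) forces~$u_\ell$ to grow almost linearly while~$\ell$ is small compared to~$k$, whereas \cref{prop:wheel}\,(i) bounds it by~$2u_1$ on average.
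These requirements conflict as soon as~$k \ge 8$.

\begin{theorem}
\label{thm:typeD}
Let~$T^\circ$ be a cluster of type~$D_n$ with~$k \ge 8$ radii, no two of which end at consecutive vertices.
Then~$\mathcal{D}(T^\circ)$ is not polytopal.
Such clusters exist for all~$n \ge 16$.
\end{theorem}

\begin{proof}
We first treat the wheel~$T^\circ = W_k$.
Assume that~$\mathcal{D}(W_k)$ is polytopal, and consider the numbers~$u_\ell$ of \cref{prop:wheel}.
Point~(i) with all~$\ell_j = 1$ shows that~$u_1 > 0$.
Point~(ii) gives
\[
u_2 > \frac{k-1}{k+1} \, 2u_1,
\qquad
u_3 > \frac{k-2}{k} \, (u_1 + u_2),
\qquad
u_4 > \frac{k-3}{k-1} \, 2u_2.
\]
For~$k = 8$, we obtain~$u_2 > \frac{14}{9} u_1$, $u_3 > \frac{23}{12} u_1$ and~$u_4 > \frac{20}{9} u_1$.
Hence~$u_3 + u_4 > \frac{149}{36} u_1 > 4u_1$, which contradicts Point~(i) for the decomposition~$7 = 3+4$.
For~$k \ge 9$, as the three factors increase with~$k$, we obtain~$u_2 > \frac{8}{5} u_1$, $u_3 > \frac{91}{45} u_1 > 2u_1$ and~$u_4 > \frac{12}{5} u_1 > 2u_1$.
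Since~$k-1$ is a sum of terms equal to~$3$ or~$4$, this contradicts Point~(i) again.

We now reduce the general case to that of the wheel.
As~$k \ge 3$, the radii of~$T^\circ$ have distinct endpoints~$v_1, \dots, v_k$, listed counterclockwise with indices modulo~$k$, and they all have the same tag.
Switching the two tags preserves compatibility degrees, so we can assume that these radii are plain.
By maximality, $T^\circ$ contains each chord~$[v_j, v_{j+1}]$, and triangulates the unpunctured polygon cut off by this chord.
Let~$v'_j$ be the third vertex of the triangle of this triangulation which has~$[v_j, v_{j+1}]$ as a side.

Let~$O$ be the set of arcs of~$T^\circ$ other than the $k$ radii and the $k$ chords~$[v_j, v_{j+1}]$.
The tagged arcs outside~$O$ and compatible with all arcs of~$O$ are precisely the tagged arcs of the punctured polygon with vertices~$v_1, v'_1, \dots, v_k, v'_k$.
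In this polygon, $T^\circ \ssm O$ is the wheel~$W_k$.
The $\b{d}$-vectors of the arcs of~$O$ are the negatives of the corresponding coordinate vectors.
Therefore, if a polytope had normal fan~$\mathcal{D}(T^\circ)$, the coordinates indexed by~$O$ would be constant on its face corresponding to~$O$.
Deleting these coordinates, this face would be a polytope with normal fan~$\mathcal{D}(W_k)$, which is impossible.

Finally, for~$n \ge 16$, choose $8$ pairwise non-consecutive vertices.
Take the plain radii at these vertices and the chords joining successive ones, and triangulate the polygons cut off by these chords.
This yields a cluster with the required properties.
\end{proof}

\begin{remark}
The quiver of the wheel~$W_k$ is an oriented $k$-cycle with an oriented triangle attached to each of its arrows.
By~\cite{HPS}, the $\b{g}$-vector fan of this same initial cluster is polytopal.
The failure in \cref{thm:typeD} is thus caused by the choice of the normal vectors, and not by the cluster complex itself.
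\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
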